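\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rek}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\pf}{\noindent{\bf Proof.} }

\title{Stabilizing Inverse Problems by Unknown Internal Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hybrid imaging methods supply the values, inside a body, of some functional of a probing field. Kuchment and Steinhauer asked which functionals make an exponentially unstable inverse problem stable. We show that, given enough measurements, the form of the functional hardly matters and does not have to be known. For the conductivity equation, every local functional that is sensitive at each point to the highest derivatives it contains gives global Lipschitz stability, with the loss of one derivative.

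For square systems of any order, we give an algebraic test that implies global uniqueness and H\"older stability with every exponent below one, from a normalization at a single point. For elliptic systems without gauge freedom, the test is passed by every sensor that misses few enough complex plane waves. For example, the Lam\'e parameters and the density are stably determined when the law of the sensor, the geometric distortion of the images and the excitations are all unknown.
\end{abstract}

\section{Introduction}

Electrical impedance tomography and optical tomography respond strongly to the differences between tissues, but they are only logarithmically stable \cite{Ale,Man}. \textbf{Hybrid imaging methods} couple them to a second wave of high resolution and produce an image of some quantity built from the probing field $u$. This may be the power density $\sigma|\nabla u|^2$, the magnitude of the current, or the absorbed energy. Elastography produces similar images of an elastic displacement. Surveys can be found in \cite{AC,BalSurvey}.

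In one modality after another, such internal data were found to restore stability. Kuchment and Steinhauer \cite{KS1} recorded the expectation that a general ``meta-statement'' lies behind these findings, and they proved linearized versions of it. For several families of functionals $F(\sigma,u,\nabla u)$, they showed that the derivative of the forward map is an elliptic pseudo-differential operator, and hence is stably invertible up to a finite dimensional kernel. Generic injectivity of the derivative was obtained for several modalities in \cite{KS2}. Bal \cite{BalRed} developed a framework based on overdetermined elliptic systems, and Montalto and Stefanov \cite{MS} proved local nonlinear stability for $\sigma|\nabla u|^p$ with $0<p\le1$. Global results are known for particular functionals, such as power densities \cite{BBMT,MB} and full elastic displacements \cite{BBIM,Lai}.

In these works the functional is given, and either its ellipticity or its special algebraic form is used. The results closest to ours are those of Bal and Uhlmann \cite{BU1,BU2}. They treat scalar equations with the data $a(x)u(x)$, where the weight $a$ may be unknown (see also \cite{BR}).

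Our aim is a meta-statement that is nonlinear, global, and free of structural assumptions on the functional. It turns out that what stabilizes the problem is the \textbf{locality} of the measurement. Suppose that a field vanishes to high order at a point. A change of a local sensor has no effect on its reading at that point, while a change of the medium does have an effect, because it scatters the field. Combining measurements so as to produce such fields separates the medium from the sensor. For the conductivity equation, the operator that remains is automatically elliptic. For general systems, we derive from the data an approximate differential system of finite type for the difference of two media. No smallness, analyticity or genericity is assumed.

Several tools are borrowed. Linear combinations of solutions with variable coefficients were used in \cite{BU1} to cancel low order derivatives. The use of interpolation to compensate for a loss of derivatives follows \cite{StU}. We also use Kalman's observability criterion, the counting argument behind Ore's condition for differential operators, and the prolongation of systems of finite type \cite{Sp}.

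The article is organized as follows. Section \ref{S:prelim} contains notation and two standard lemmas. Section \ref{S:cond} deals with the conductivity and diffusion equations. In Section \ref{S:sys} we give the test for general systems, extend it to unknown sensors and distorted images, and check it for the Schr\"odinger, conductivity and Lam\'e equations. The technical lemmas are proved in Section \ref{S:lemmas}, and Section \ref{S:remarks} discusses the limits of the results.

The main results are Theorems \ref{T:cond}, \ref{T:sys}, \ref{T:blind} and \ref{T:ex}.

\section{Preliminaries}\label{S:prelim}

Let $\Omega'\Subset\Omega''\Subset\Omega$ be bounded connected open sets in $\R^n$, $n\ge2$, with smooth boundaries. All coefficients are real and smooth. For $\xi,\zeta\in\C^n$ we write $\xi\cdot\zeta=\sum\xi_i\zeta_i$ and $\zeta^2=\zeta\cdot\zeta$, and we call $\zeta$ \emph{null} if $\zeta^2=0$. The symbol of a differential operator is obtained by replacing $\partial$ by $\zeta$. For pseudo-differential operators we keep the usual convention.

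Let $P$ be a square system of order $d$. We say that smooth solutions $u_1,\dots,u_N$ of $Pu=0$ are \emph{$k$-complete} if, at every point of $\overline{\Omega''}$, their $k$-jets span the $k$-jets of all formal power series solutions. Where the hyperplanes $x_n=\mathrm{const}$ are non-characteristic, the formal solutions are freely parametrized by their Cauchy data $(u,\partial_nu,\dots,\partial_n^{d-1}u)$. In particular, their $k$-jets form a smooth vector bundle there.

We fix a sequence $f_1,f_2,\dots$ that is dense in $C^\infty(\partial\Omega)$, vector valued if necessary.

\begin{lem}\label{L:runge}
Let $P$ be the diffusion operator in (\ref{E:diff}), a Schr\"odinger operator, or the Lam\'e operator (\ref{E:lame}), with coefficients in $C^\infty(\overline\Omega)$ and a uniquely solvable Dirichlet problem. Let $u_j$ be the solution with boundary value $f_j$. Then for every $k$ there is $N$ such that $u_1,\dots,u_N$ are $k$-complete.
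\end{lem}

This is a form of the Lax--Malgrange approximation theorem. Its short proof is recalled in Section \ref{S:lemmas}. In Section \ref{S:cond} we also use the completeness of products of solutions, which is due to Sylvester and Uhlmann \cite{SyU} for $n\ge3$ and to Bukhgeim \cite{Buk} for $n=2$ (see also \cite{GT}).\footnote{In these papers $\rho$ is the difference of the two potentials, but the arguments do not use this.}

\begin{lem}\label{L:prod}
Let $q_1,q_2\in C^\infty(\overline\Omega)$ and $\rho\in C_0^\infty(\Omega)$. If $\int\rho v_1v_2=0$ for all solutions $v_i\in H^1(\Omega)$ of $(-\Delta+q_i)v_i=0$, then $\rho=0$.
\end{lem}

\section{Stability in Inverse Conductivity Problems with an Unknown Sensor}\label{S:cond}

Consider the problem
\begin{equation}\label{E:diff}
-\nabla\cdot(\sigma\nabla u)+\gamma u=0\ \text{ in }\Omega,\qquad u|_{\partial\Omega}=f,
\end{equation}
with $\sigma>0$ and $\gamma\ge0$ in $C^\infty(\overline\Omega)$. Impedance tomography corresponds to $\gamma=0$. Let $\Lambda f$ be the boundary current, and let $u_j$ be the solution with $f=f_j$.

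A \emph{sensor of order $m\ge0$} is a smooth real function $F(x,(u_\alpha)_{|\alpha|\le m})$. It produces the image
$$
F[u](x)=F\big(x,(\partial^\alpha u(x))_{|\alpha|\le m}\big).
$$
Any dependence on $\sigma$, on $\gamma$, on their derivatives or on coupling coefficients is included in the dependence on $x$. We call the sensor \emph{active} if for each $x\in\overline{\Omega'}$ there are a solution $u\in C^\infty(\overline\Omega)$ and a null vector $\zeta$ such that
\begin{equation}\label{E:active}
\sum_{|\alpha|=m}\frac{\partial F}{\partial u_\alpha}[u](x)\,\zeta^\alpha\ne0 .
\end{equation}
For $m=0$ this says that $F(x,u)$ is not independent of $u$ at any such $x$. For $m=1$ it says that $F(x,u,\nabla u)$ is not independent of $\nabla u$. For $m\ge2$ it also excludes a dependence on the top derivatives that can be removed by using the equation.

The internal data are the small-signal responses
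$$
H_{ij}=\frac{d}{dt}\Big|_{t=0}F[u_i+tu_j].
$$
For sensors that are polynomials of bounded degree in the $u_\alpha$, each $H_{ij}$ is a fixed linear combination of finitely many images. For instance, the power density gives $H_{ij}=2\sigma\nabla u_i\cdot\nabla u_j$.

We compare the true triple $(\sigma,\gamma,F)$ with the members $(\tilde\sigma,\tilde\gamma,\tilde F)$ of a set $\mathcal M$. We assume that $\log\tilde\sigma$ and $\tilde\gamma\ge0$ range over bounded subsets of $C^\infty(\overline\Omega)$, and that $(\tilde\sigma,\tilde\gamma)=(\sigma,\gamma)$ outside $\Omega'$. The $\tilde F$ are sensors of order $m$, each of whose derivatives is bounded on compact sets, uniformly over $\mathcal M$. No relation between $\tilde F$ and $F$ is assumed. The discrepancy of the data is
$$
\delta_N=\sum_{j\le N}\norm{(\tilde\Lambda-\Lambda)f_j}_{H^{-1/2}(\partial\Omega)}+\sum_{i,j\le N}\norm{\tilde H_{ij}-H_{ij}}_{H^1(\Omega'')}.
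$$

The functions $v_j=\sqrt\sigma\,u_j$ solve $(-\Delta+q)v_j=0$, where
$$
q=\frac{\Delta\sqrt\sigma}{\sqrt\sigma}+\frac\gamma\sigma .
$$
We have $H_{ij}=B_iv_j$ for a differential operator $B_i$ of order $m$. Its principal symbol $b_i(x,\zeta)$ is $\sigma^{-1/2}$ times the sum in (\ref{E:active}) with $u=u_i$. Let $\rho=\tilde q-q$, and let $\tilde G$ be the Dirichlet Green operator of $-\Delta+\tilde q$. Then $\rho$ is supported in $\overline{\Omega'}$ and $\tilde v_j=v_j-\tilde G(\rho v_j)$. Hence
\begin{equation}\label{E:Hdiff}
\tilde H_{ij}-H_{ij}=(\tilde B_i-B_i)v_j-\tilde B_i\tilde G(\rho v_j).
\end{equation}

For a single $j$, the first term on the right may cancel the second. However, the first term is local, and so we can eliminate it. Let $\zeta$ be null. The polynomial $y\mapsto(\zeta\cdot(y-x))^{m+1}$ is harmonic and homogeneous in $y-x$, so it is the $(m+1)$-jet at $x$ of a formal solution of $(-\Delta+q)v=0$. By Lemma \ref{L:runge}, there are $N_0$ and smooth complex functions $\varphi_j$ on $\Omega''$ such that
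\begin{equation}\label{E:W}
W(x,y):=\sum_{j\le N_0}\varphi_j(x)v_j(y)=(\zeta\cdot(y-x))^{m+1}+O(|y-x|^{m+2}).
\end{equation}
These depend only on the true medium and on $\zeta$. Choose $\chi\in C_0^\infty(\Omega'')$ equal to $1$ near $\overline{\Omega'}$. Since $\tilde B_i-B_i$ has order $m$, formulas (\ref{E:Hdiff}) and (\ref{E:W}) give the exact identity
\begin{equation}\label{E:A}
\tilde A_{i,\zeta}\rho:=\chi\sum_j\varphi_j\tilde B_i\tilde G(\chi v_j\rho)=-\chi\sum_j\varphi_j\,(\tilde H_{ij}-H_{ij}).
\end{equation}

Let us find the symbol of $\tilde A_{i,\zeta}$. In the interior, $\tilde B_i\tilde G$ is a pseudo-differential operator with principal symbol $\mathrm i^m\tilde b_i(x,\xi)/|\xi|^2$. Apart from the cutoffs, $\tilde A_{i,\zeta}$ is obtained by multiplying its kernel by $W(x,y)$. By (\ref{E:W}), this lowers the order by $m+1$ and applies $(-\mathrm i\,\zeta\cdot\partial_\xi)^{m+1}$ to the principal symbol. Suppose that $\xi\cdot\zeta\ne0$ and put $t_0=-|\xi|^2/(2\xi\cdot\zeta)$. Because $\zeta$ is null,
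$$
\frac{\tilde b_i(x,\xi+t\zeta)}{(\xi+t\zeta)^2}=\frac{\tilde b_i(x,\xi+t_0\zeta)}{|\xi|^2(1-t/t_0)}+\text{a polynomial in $t$ of degree less than $m$}.
$$
Also, $\xi+t_0\zeta=t_0R_\xi\zeta$, where $R_\xi\zeta=\zeta-2(\xi\cdot\zeta)\xi/|\xi|^2$ is the reflection in the hyperplane $\xi^\perp$. Taking the coefficient of $t^{m+1}$, we see that $\tilde A_{i,\zeta}$ has order $-3$, whatever $m$ is. Its principal symbol near $\overline{\Omega'}$ is
\begin{equation}\label{E:symbol}
2\mathrm i\,(m+1)!\;\frac{\xi\cdot\zeta}{|\xi|^4}\;\tilde b_i(x,R_\xi\zeta).
\end{equation}
A reflection maps the null cone onto itself. Thus, for an active sensor, these symbols have no common zero as $i$ and $\zeta$ vary. This leads to the following result.

\begin{thm}\label{T:cond}
Let $n\ge2$, and let $F$ be an active sensor of any order. Then there are $N$ and $C$ such that, for every $(\tilde\sigma,\tilde\gamma,\tilde F)\in\mathcal M$:
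\begin{enumerate}
\item $\norm{\tilde q-q}_{H^{-2}(\R^n)}\le C\delta_N$;
\item if $\gamma=\tilde\gamma=0$, then $\norm{\tilde\sigma-\sigma}_{L^2(\Omega)}\le C\delta_N$.
\end{enumerate}
\end{thm}

\begin{rek}\label{R:cond}\rm
\begin{enumerate}
\item The norms in the second estimate cannot be improved in general, since for $F[u]=u$ the reverse inequality holds as well.
\item When both $\sigma$ and $\gamma$ are unknown, no more than $q$ can be found, because an unknown sensor absorbs the factor $\sqrt\sigma$. This is the obstruction met in \cite{BR}.
\item The theorem also applies to undifferentiated images. Suppose that $\epsilon$ bounds the boundary terms in $\delta_N$ and the $L^2(\Omega'')$ norms of $\tilde F[\tilde u_i+t\tilde u_j]-F[u_i+tu_j]$ for $|t|\le1$ and $i,j\le N$. Interpolation in $(t,x)$ gives $\delta_N\le C_\theta\epsilon^\theta$ for every $\theta\in(0,1)$.
\end{enumerate}
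\end{rek}

\pf Suppose that the first claim fails. Then for each $N$ there is a triple in $\mathcal M$ with $\norm{\rho_N}_{H^{-2}}>N\delta_N$, where $\rho_N=q_N-q$. In particular, $\delta_N\to0$. Along a subsequence the triples converge in $C^\infty$, and we mark the limiting objects by $\infty$. Green's formula gives
\begin{equation}\label{E:green}
\int\rho_N\,v_i\,v_j^N\,dx=\langle(\Lambda_N-\Lambda)f_j,f_i\rangle=O(\delta_N)
\end{equation}
for fixed $i$ and $j$. We pass to the limit and use the density of the $f_j$ and Lemma \ref{L:prod}. This shows that $q_\infty=q$, and so $v_j^\infty=v_j$.

Since $\delta_N\to0$, we also have $B_i^\infty v_j=B_iv_j$ in $\Omega''$ for all $i$ and $j$. Apply this at $x$ to a combination of the $v_j$ whose $m$-jet is $(\zeta\cdot(y-x))^m$. It follows that $b_i^\infty(x,\zeta)=b_i(x,\zeta)$ for every null $\zeta$.

Let $x\in\overline{\Omega'}$ and $\xi\in\R^n\setminus0$. By (\ref{E:active}) and the density of the $f_i$, some $b_i(x,\cdot)$ is not identically zero on the null cone. The null vectors with $\xi\cdot\zeta\ne0$ are dense in this cone. Therefore the symbol (\ref{E:symbol}) of some $A^\infty_{i,\zeta}$ is nonzero at $(x,\xi)$. By compactness, finitely many of these operators form a column $A^\infty$ that is overdetermined elliptic near $\overline{\Omega'}$. A left parametrix gives
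\begin{equation}\label{E:ell}
\norm{\rho}_{H^{-2}}\le C\big(\norm{A^\infty\rho}_{H^1}+\norm{\rho}_{H^{-3}}\big),\qquad\operatorname{supp}\rho\subset\overline{\Omega'}.
\end{equation}

The corresponding columns $A^N$ converge to $A^\infty$ in the norm of operators from $H^{-2}$ to $H^1$. Indeed, in the interior $\tilde G$ is a finite part of the usual parametrix plus an operator whose kernel is as smooth as we wish, and both parts depend continuously on $\tilde q\in C^\infty$. Thus (\ref{E:ell}) holds for $A^N$, with a uniform constant, when $N$ is large. By (\ref{E:A}), $\norm{A^N\rho_N}_{H^1}\le C\delta_N$.

A subsequence of $\rho_N/\norm{\rho_N}_{H^{-2}}$ converges to some $\rho_*$, weakly in $H^{-2}$ and strongly in $H^{-3}$. The uniform estimate shows that $\rho_*\ne0$. Moreover, $\rho_*$ is supported in $\overline{\Omega'}$ and $A^\infty\rho_*=0$, so $\rho_*$ is smooth. Dividing (\ref{E:green}) by $\norm{\rho_N}_{H^{-2}}$, we obtain $\int\rho_*v_iv_j=0$ for all $i$ and $j$. This contradicts Lemma \ref{L:prod} and proves the first claim.

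If $\gamma=\tilde\gamma=0$, then $\sqrt{\tilde\sigma}-\sqrt\sigma=-\tilde G(\rho\sqrt\sigma)$. The operators $\tilde G:L^2\to H^2$ are uniformly bounded, so the second claim follows from the first by duality. $\square$

\section{Stability for General Systems}\label{S:sys}

The preceding proof used boundary data and the uniqueness theorem for Calder\'on's problem. Neither is used in this section.

\subsection{An algebraic test}

Let $u$ have $r$ components, and let the medium be described by functions $c=(c_1,\dots,c_M)$. Each $c_i$ carries an integer \emph{weight} $w_i$, and the derivative $\partial^\beta c_i$ has weight $|\beta|+w_i$. We put $w_0=\min w_i$. We denote by $|c|_K(x)$ the largest modulus at $x$ of the derivatives of weight at most $K$. The equation is $P_cu=0$ and the internal data are $B_cu$, where
$$
P_c=\sum_{|\alpha|\le d}P_\alpha\partial^\alpha,\qquad B_c=\sum_{|\alpha|\le m}B_\alpha\partial^\alpha .
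$$
Here $d\ge1$, and the $r\times r$ matrix $P_\alpha$ is a given smooth function of $x$ and of the derivatives of $c$ of weight at most $d-|\alpha|$. The $s\times r$ matrix $B_\alpha$ is of the same kind, with $m-|\alpha|$ in place of $d-|\alpha|$. These functions need only be defined on an open set containing the jets of the media under consideration. For example, a conductivity has weight $0$ and a potential has weight $2$. A nonlinear sensor enters through its linearizations at finitely many fields, as in Section \ref{S:cond}. The coefficients of these linearizations are then counted among the $c_i$.

Fix the true medium $c$ and a point $y$. Let $p(\zeta)$ and $b(\zeta)$ be the principal symbols of $P_c$ and $B_c$ at $y$. For $\dot c\in\C^M$ put
$$
\ell(\xi,\zeta)=\sum_{|\alpha|+|\beta|+w_i=d}\frac{\partial P_\alpha}{\partial(\partial^\beta c_i)}\,\dot c_i\,\xi^\beta\zeta^\alpha,\qquad
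e(\xi,\zeta)=\sum_{|\alpha|+|\beta|+w_i=m}\frac{\partial B_\alpha}{\partial(\partial^\beta c_i)}\,\dot c_i\,\xi^\beta\zeta^\alpha ,
$$
with the derivatives evaluated at $y$. From now on we write $\eta=\xi+\zeta$.

These symbols describe the linearized problem with frozen coefficients. When the plane wave $ae^{\zeta\cdot x}$, with $p(\zeta)a=0$, meets the perturbation $\dot c\,e^{\xi\cdot x}$, it creates the scattered wave $-p(\eta)^{-1}\ell a\,e^{\eta\cdot x}$. The data change by $(e-b(\eta)p(\eta)^{-1}\ell)a\,e^{\eta\cdot x}$. Clearing the denominator, we define
$$
S(\xi,\zeta)=\det p(\eta)\,e(\xi,\zeta)-b(\eta)\adj p(\eta)\,\ell(\xi,\zeta).
$$
For polynomial matrices in $\zeta$, we write $S_1\equiv S_2$ if $S_1-S_2=Q(\zeta)p(\zeta)$ for some polynomial matrix $Q$. The plane waves missed by the sensor are described by the \emph{blind cone}
$$
\Sigma=\{\zeta\in\C^n:\ \ker p(\zeta)\cap\ker b(\zeta)\ne0\}.
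$$
The test consists of two conditions:
\begin{itemize}
\item[(V)] $\det p$ is not the zero polynomial, and $\dim_\C\Sigma\le n-2$.
\item[(N)] If $\xi\in\C^n\setminus0$ and $S(\xi,\cdot)\equiv0$, then $\dot c=0$.
\end{itemize}
The characteristic cone has dimension $n-1$, so (V) says that a generic plane wave is visible. Condition (N) says that no exponential perturbation of the medium is invisible.

\begin{thm}\label{T:sys}
Suppose that (V) and (N) hold at every point of $\overline{\Omega'}$. Then there are integers $k$ and $K\ge\max w_i$, where $k$ depends only on $n,r,d,m,w_0$, with the following property.

Let $u_1,\dots,u_N$ be $k$-complete solutions of $P_cu=0$. Let $\mathcal C$ be a bounded set of media in $C^\infty(\Omega)$, and let $x_0\in\Omega'$ and $0<\theta<1$. Then there is $C$ such that
\begin{equation}\label{E:main}
\sup_{\Omega'}|\tilde c-c|_K\le C\big(|\tilde c-c|_K(x_0)+\delta^\theta\big),\qquad
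\delta=\max_{j\le N}\norm{B_{\tilde c}\tilde u_j-B_cu_j}_{C^k(\overline{\Omega''})},
\end{equation}
for all $\tilde c\in\mathcal C$ and all smooth solutions $\tilde u_j$ of $P_{\tilde c}\tilde u_j=0$.
\end{thm}

\begin{rek}\rm
\begin{enumerate}
\item In particular, the data and finitely many numbers at $x_0$ determine $c$ in $\Omega'$ among all smooth media. Nothing is assumed about the boundary values of the $\tilde u_j$, so the excitations may be unknown. If the $\tilde u_j$ are bounded in $C^\infty$, interpolation allows one to measure $\delta$ in $L^2$.
\item Condition (N) is necessary at the level of the frozen linearized problem. If it fails, then $\dot c\,e^{\xi\cdot x}$ leaves the data unchanged for every plane wave with $\det p(\eta)\ne0$. By homogeneity, the same is true of $(t^{w_i}\dot c_i)e^{t\xi\cdot x}$ for every $t\ne0$. These perturbations span an infinite dimensional space.
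\end{enumerate}
\end{rek}

\pf Put $\rho=\tilde c-c$. We may assume that $0<\delta\le1$, since any upper bound for $\delta$ can be used in its place.

Fix $y\in\overline{\Omega'}$ and choose linear coordinates $x=(x',x_n)$ such that $p(0,\dots,0,1)$ is invertible. We first work on a ball $\cU\subset\Omega''$ contained in a small neighborhood of $y$, and we assume that
\begin{equation}\label{E:small}
|\rho|_{\max(d,m)}\le\epsilon_0\quad\text{on }\cU.
\end{equation}
The neighborhood and $\epsilon_0$ will depend only on the model, $c$ and $y$. The other constants may also depend on $\cU$, $\mathcal C$ and the $u_j$, but not on $\tilde c$ or the $\tilde u_j$.

\emph{Step 1: elimination of normal derivatives.} Let $u=u_j$, $v=\tilde u_j-u_j$ and $g=B_{\tilde c}\tilde u_j-B_cu_j$. Then
\begin{equation}\label{E:three}
P_cu=0,\qquad P_{\tilde c}v+(P_{\tilde c}-P_c)u=0,\qquad g=B_{\tilde c}v+(B_{\tilde c}-B_c)u.
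\end{equation}
By the fundamental theorem of calculus, the coefficients of $P_{\tilde c}-P_c$ and $B_{\tilde c}-B_c$ are linear differential operators applied to $\rho$. We regard the coefficients of these operators as given functions of $x$. They are bounded in $C^\infty(\overline\cU)$, uniformly in $\tilde c$. By an \emph{expression of weight $l$} we mean a linear combination, with coefficients bounded in this way, of the derivatives of $\rho$ of weight at most $l$.

Give the term $\partial^\alpha v$ the weight $|\alpha|$, and the term $\partial^\beta\rho_i\,\partial^\alpha u$ the weight $|\alpha|+|\beta|+w_i$. The last two equations in (\ref{E:three}) have weights at most $d$ and $m$. Let $R=rd$, and let $U=(\partial_n^\nu u)_{\nu<d}$ and $V=(\partial_n^\nu v)_{\nu<d}$ be the Cauchy data, each with $R$ components. The first two equations allow us to eliminate all normal derivatives of order at least $d$ without raising the weight. This gives
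\begin{equation}\label{E:tang}
(\partial_n^\nu g)_{0\le\nu<2R}=\cB V+\cE U.
\end{equation}
Here $\cB$ and $\cE$ are matrices of differential operators in $x'$ only. They do not depend on $j$, the coefficients of $\cE$ are linear in $\rho$, and the $\nu$-th block of the right side has weight at most $m+\nu$.

A derivative that falls on a coefficient does not raise the weight. Hence the terms of top weight in (\ref{E:tang}) have coefficients close to those of the \emph{frozen problem}, which is the system (\ref{E:three}) with the constant symbols $p,b,\ell,e$. The difference tends to zero as the neighborhood and $\epsilon_0$ shrink. The same will be true of all the expressions derived from (\ref{E:tang}) below.

\emph{Step 2: elimination of $V$.} Let $\omega\in\C^{n-1}$ and $0<h\le1$. Let $D_h$ multiply the $\nu$-th block of Cauchy data by $h^{-\nu}$, and let $D_h'$ multiply the $\nu$-th block of (\ref{E:tang}) by $h^{-m-\nu}$. Counting weights, we get the finite expansions
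\begin{align*}
\cB^h&:=e^{-\omega\cdot x'/h}(D'_h)^{-1}\,\cB\circ e^{\omega\cdot x'/h}D_h=\sfb(x,\omega)+\sum_{l\ge1}h^l\cB_l,\\
\cE^h&:=e^{-\omega\cdot x'/h}(D'_h)^{-1}\,\cE\big(e^{\omega\cdot x'/h}D_h\big)=\sum_{l\ge w_0}h^l\cE_l .
\end{align*}
Here $\sfb$ is a matrix function, $\cB_l$ is a tangential differential operator of order at most $l$, and $\cE_l$ is a matrix of expressions of weight $l$. All of them are polynomial in $\omega$.

\begin{lem}\label{L:obs}
For the frozen problem, the matrix $\sfb(\omega)$ is injective for some $\omega\in\C^{n-1}$.
\end{lem}

This lemma and the next two are proved in Section \ref{S:lemmas}. After shrinking the neighborhood and $\epsilon_0$, we can select $R$ rows of $\sfb(x,\omega)$ that form a uniformly invertible matrix $\sfb_0(x,\omega)$ for all $\omega$ in a closed ball $Z\subset\C^{n-1}$. We now solve recursively for a formal series $T=\sum_{l\ge w_0}h^lT_l$ of $R\times R$ matrices such that the selected rows of
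\begin{equation}\label{E:z}
\cB^hT+\cE^h=:\sum_{l\ge w_0}h^lz_l(x,\omega)
\end{equation}
vanish. The entries of $T_l$ and $z_l$ are expressions of weight $l$. After multiplication by a power of $\det\sfb_0$, they are polynomials in $\omega$ whose degree is bounded in terms of $l$.

Put $A_J=\delta+\norm{\rho}_{C^J(\overline\cU)}$. Call a quantity \emph{negligible} if it is bounded by $C\delta^\kappa A_J^{1-\kappa}$ for some constants $C$, $J$ and $\kappa\in(0,1)$. Since $\delta\le A_J$, such a bound persists when $J$ is increased or $\kappa$ is decreased.

\begin{lem}\label{L:negl}
Each $z_l$, and each of its derivatives in $x$, is negligible uniformly on $\cU\times Z$.
\end{lem}

\begin{lem}\label{L:finite}
Let the neighborhood and $\epsilon_0$ be small enough, and let $K$ be large enough. Then each derivative of $\rho$ of weight $K+1$ is the sum of an expression of weight $K$ and a finite combination, with bounded coefficients, of derivatives of entries of the $z_l(\cdot,\omega)$, $\omega\in Z$.
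\end{lem}

\emph{Step 3: propagation.} Cover $\overline{\Omega'}$ by finitely many of these neighborhoods. Take the smallest $\epsilon_0$ and a common $K\ge\max(d,m,w_1,\dots,w_M)$. By Lemmas \ref{L:negl} and \ref{L:finite},
$$
|\rho|_{K+1}\le C\big(|\rho|_K+\delta^\kappa A_J^{1-\kappa}\big)\quad\text{on }\cU.
$$
Let $Y=\sup_\cU|\rho|_K$ and $x_1\in\cU$. Gronwall's inequality along segments gives
$$
Y\le C\big(|\rho|_K(x_1)+\delta^\kappa A_J^{1-\kappa}\big).
$$
Since $\mathcal C$ is bounded in $C^\infty$, interpolation gives $A_J\le\delta+C_\epsilon Y^{1-\epsilon}$ for every $\epsilon\in(0,1)$. By Young's inequality,
$$
C\delta^\kappa Y^{(1-\kappa)(1-\epsilon)}\le\tfrac12Y+C'\delta^{\kappa/(\kappa+\epsilon-\kappa\epsilon)} .
$$
The last exponent exceeds $\theta$ when $\epsilon$ is small. Therefore
\begin{equation}\label{E:ball}
\sup_\cU|\rho|_K\le C\big(|\rho|_K(x_1)+\delta^\theta\big).
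\end{equation}

It remains to remove the assumption (\ref{E:small}). Cover $\overline{\Omega'}$ by finitely many balls centered in it, each contained in one of the neighborhoods. Choose them so small that $|\rho|_K$ oscillates by at most $\epsilon_0/2$ on each ball, for all $\tilde c\in\mathcal C$. Then (\ref{E:small}), and hence (\ref{E:ball}), holds on a ball as soon as $|\rho|_K\le\epsilon_0/2$ at one of its points. If the right side of (\ref{E:main}) is small, we start at $x_0$ and apply this along chains of overlapping balls. If it is not small, (\ref{E:main}) follows from the boundedness of $\mathcal C$. $\square$

\subsection{Unknown sensors and distorted images}

Let $n\ge3$, and let $P_c$ be elliptic, with weights $w_i\ge0$. The true data are $Bu_j$, where $B$ is any $s\times r$ differential operator of order $m$. We allow the competing data to be $\tilde B(\tilde u_j\circ\Phi)$. Here $\tilde B$ is another operator of order $m$, the map $\Phi$ is a diffeomorphism of $\Omega$ onto an open subset of $\R^n$, and $P_{\tilde c}\tilde u_j=0$ in $\Phi(\Omega)$. Thus we know neither what is measured nor where. We assume that the sensors contain fewer than $d$ differentiations in $x_n$. This is automatic for $m<d$, and otherwise it can be arranged by using the equation.

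The functions $\tilde u_j\circ\Phi$ solve the system obtained from $P_{\tilde c}$ by replacing $x$ by $\Phi(x)$ and $\partial$ by $(D\Phi)^{-T}\partial$. By the chain rule, this is a model of the kind considered above, with the \emph{enlarged medium}
$$
(\tilde c\circ\Phi,\ \Phi,\ \tilde B),
$$
whose true value is $(c,\mathrm{id},B)$. The components of $\Phi$ have weight $-1$, and the coefficient of $\partial^\alpha$ in $\tilde B$ has weight $m-|\alpha|$. We say that \emph{blind reconstruction is stable} if the conclusion of Theorem \ref{T:sys} holds for the enlarged medium. In that case the medium, the distortion and the sensor are all recovered.

We will need to cancel scalar factors in congruences.

\begin{lem}\label{L:cancel}
Let $p$ be elliptic and $n\ge3$. Let $\pi(\zeta)$ be a nonzero linear form, or $\det p(\xi+\zeta)$ with $\xi\ne0$. Then $\pi E\equiv0$ implies $E\equiv0$.
\end{lem}

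Let us compute $S$ for the enlarged medium. A perturbation $Xe^{\xi\cdot x}$ of $\Phi$ changes the frozen operator by the commutator $[e^{\xi\cdot x}X\cdot\nabla,p(\partial)]$. This adds $(X\cdot\zeta)(p(\zeta)-p(\eta))$ to $\ell$. A perturbation of the sensor is a polynomial matrix $e(\zeta)$ of degree at most $m$, and of degree less than $d$ in $\zeta_n$. Keeping the notation $\ell$ for the contribution of $\dot c$ alone, we obtain
$$
S\equiv\det p(\eta)E-b(\eta)\adj p(\eta)\,\ell,\qquad E=e(\zeta)+(X\cdot\zeta)\,b(\eta).
$$

Suppose that (V) holds, $S\equiv0$ and $\dot c=0$. Then $E\equiv0$ by Lemma \ref{L:cancel}. The part of degree $m+1$ gives $(X\cdot\zeta)b(\zeta)\equiv0$. If $X\ne0$, this means that $b\equiv0$, which contradicts (V). So $X=0$ and $e\equiv0$, and then $e=0$ because of its degree in $\zeta_n$. Thus, to verify (N) for the enlarged medium, it suffices to show that for $\xi\ne0$ and polynomial $E$,
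\begin{equation}\label{E:Nprime}
b(\eta)\adj p(\eta)\,\ell\equiv\det p(\eta)\,E\quad\Longrightarrow\quad\dot c=0.
\end{equation}

There is one evident obstruction to (\ref{E:Nprime}). Suppose that $\ell\equiv p(\eta)t(\zeta)$ for some $\xi\ne0$, some $\dot c\ne0$ and a polynomial matrix $t$. Then the scattered wave is obtained from the incident one by a differential operator, which an unknown sensor may imitate. We call this a \emph{gauge}. It is a property of the equation alone. For example, the substitution $u\mapsto\sqrt\sigma\,u$ produces a gauge for the conductivity equation when $\xi$ is null. For sensors with a small blind cone there is no other obstruction.

\begin{thm}\label{T:blind}
Let $n\ge3$, and let $P_c$ be an elliptic system that has no gauge at any point of $\overline{\Omega'}$. Then blind reconstruction is stable for every sensor $B$ such that $\dim\Sigma\le n-3$ at each point of $\overline{\Omega'}$.
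\end{thm}

\pf Let $\mathcal R$ be the module of polynomial rows of length $r$, taken modulo $\equiv$. Division by $p$ with respect to $\zeta_n$ shows that $\mathcal R$ is a free $\C[\zeta']$-module of rank $rd$. By Lemma \ref{L:cancel}, multiplication by $\det p(\eta)$ is injective on $\mathcal R$. It is therefore invertible on the finite dimensional space $\mathcal R\otimes\C(\zeta')$.

Assume the congruence in (\ref{E:Nprime}), and let $t=(\det p(\eta))^{-1}\adj p(\eta)\,\ell$, with rows in this space. Then $p(\eta)t=\ell$ and $b(\eta)t=E$. Let $I\subset\C[\zeta]$ be the ideal generated by the $r\times r$ minors of the matrix $\binom{p(\eta)}{b(\eta)}$. By Cramer's rule, $\pi t$ has rows in $\mathcal R$ for every $\pi\in I$. So the least common denominator of the coordinates of $t$ divides every element of $I\cap\C[\zeta']$.

The zero set of $I\cap\C[\zeta']$ is the closure of the projection of $\Sigma-\xi$. It has dimension at most $n-3$, so it contains no hypersurface of $\C^{n-1}$. Hence the denominator is constant and $t$ is polynomial. Since there is no gauge, $\dot c=0$, and Theorem \ref{T:sys} applies. $\square$

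\subsection{The Schr\"odinger, conductivity and Lam\'e equations}

For particular equations, (\ref{E:Nprime}) can be checked directly, often for a larger class of sensors. The Lam\'e system in $\R^3$ is
\begin{equation}\label{E:lame}
\nabla(\lambda\,\nabla\cdot u)+\nabla\cdot\big(\mu(\nabla u+\nabla u^T)\big)+qu=0,\qquad\mu>0,\quad3\lambda+2\mu>0.
\end{equation}
Here $q$ is the density times the square of the frequency. The weights of $\lambda,\mu,q$ are $0,0,2$. For a null vector $\eta\ne0$, the kernel of $p(\eta)$ is $\eta^\perp=\{a:a\cdot\eta=0\}$.

\begin{thm}\label{T:ex}
Blind reconstruction is stable in each of the following cases, provided that the conditions on $b$ hold at every point of $\overline{\Omega'}$.
\begin{enumerate}
\item The equation is $-\Delta u+qu=0$ with $n\ge3$, and $B$ is a single scalar operator of order $m\le1$ with $b\ne0$.
\item The equation is $\nabla\cdot(\sigma\nabla u)=0$ with $n\ge3$, the sensors $B$ and $\tilde B$ have no zero order terms, and $b(\eta)\ne0$ for all null $\eta\ne0$.
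\item The equation is (\ref{E:lame}), with $\lambda,\mu,q$ all unknown. The matrix $b(\eta)$ is injective on $\eta^\perp$ for some null $\eta\ne0$, and $b(\eta)\eta\ne0$ for all null $\eta\ne0$.
\end{enumerate}
\end{thm}

\begin{rek}\rm
The second case includes power densities with an unknown nonvanishing coupling coefficient, since the gradients of complete solutions span $\R^n$. The third includes any two components of the displacement. By polarization, it also includes the squared amplitude $|u|^2$ and the strain energy density. Lemma \ref{L:runge} supplies the required finite set of excitations.
\end{rek}

\pf In each case $\Sigma$ is a proper algebraic subset of the null cone, which is irreducible. So (V) holds, and it remains to check (\ref{E:Nprime}). We will use the following observation. If $\xi^2\ne0$, then any null $\eta$ with $\xi\cdot\eta\ne0$ can be rescaled so that $2\xi\cdot\eta=\xi^2$, and then $\zeta=\eta-\xi$ is null too. Hence we can choose
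\begin{equation}\label{E:pair}
\eta_0=\xi+\zeta_0\notin\Sigma,\qquad\eta_0^2=\zeta_0^2=0,\qquad\eta_0\cdot\zeta_0=\xi\cdot\zeta_0=-\xi^2/2\ne0.
\end{equation}

In the first case, the congruence in (\ref{E:Nprime}) says that $\dot q\,b(\eta)$ lies in the ideal generated by $\eta^2$ and $\zeta^2$. If $\xi^2\ne0$, evaluation at (\ref{E:pair}) gives $\dot q=0$. If $\xi^2=0$, the ideal is generated by $\eta^2$ and $\xi\cdot\eta$. Its elements of degree at most one are the constant multiples of $\xi\cdot\eta$. The real polynomial $b$ is not one of these, since a nonzero real vector is not null. So again $\dot q=0$.

In the second case, $\ell=\dot\sigma\,\eta\cdot\zeta$, and the congruence reads $\dot\sigma(\eta\cdot\zeta)b(\eta)\equiv\sigma\eta^2E$. Since the sensors have no zero order terms, we need only consider $E$ with $E(0)=0$. If $\xi^2\ne0$, we evaluate at (\ref{E:pair}). If $\xi^2=0$, then $\eta\cdot\zeta\equiv\eta^2/2$, and Lemma \ref{L:cancel} gives $\dot\sigma b(\eta)\equiv2\sigma E$. At $\zeta=0$ this is $\dot\sigma b(\xi)=0$. In both situations $\dot\sigma=0$.

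In the third case,
$$
p(\zeta)=\mu\zeta^2I+(\lambda+\mu)\zeta\zeta^T,\qquad
\ell=\dot\lambda\,\eta\zeta^T+\dot\mu\big((\eta\cdot\zeta)I+\zeta\eta^T\big)+\dot qI.
$$
Put $\varkappa=(\lambda+\mu)/(\lambda+2\mu)\in(0,1)$ and $p^\sharp(\zeta)=\zeta^2I-\varkappa\zeta\zeta^T$, so that $p(\zeta)p^\sharp(\zeta)=\mu(\zeta^2)^2I$. Let $\zeta$ be null, $a\cdot\zeta=0$ and $\tau=\xi\cdot\zeta$. Then $p(\zeta)a=0$ and
$$
\ell a=(\dot\mu\tau+\dot q)a+\dot\mu(\xi\cdot a)\zeta .
$$
When $\eta^2\ne0$, let $t=p(\eta)^{-1}\ell a$. The congruence gives $b(\eta)t=Ea$. In particular, $b(\eta)t$ remains bounded as $\eta^2\to0$.

Suppose first that $\xi^2\ne0$. Fix $a\in\zeta_0^\perp$ and let $\zeta$ tend to $\zeta_0$ along the line $\C\zeta_0$. Both $p(\eta)t$ and $b(\eta)t$ are bounded, and $\eta_0\notin\Sigma$, so $t$ is bounded. Hence, at $\zeta_0$, the vector $\ell a$ lies in the range $\C\eta_0$ of $p(\eta_0)$. For $a=\zeta_0\times\eta_0$ we have $\xi\cdot a=0$ and $a^2=-\tau^2\ne0$, which gives $\dot\mu\tau+\dot q=0$. For $a=\zeta_0$ we get $2\dot\mu\tau+\dot q=0$. Thus $\dot\mu=\dot q=0$.

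Suppose next that $\xi^2=0$. Then $\eta^2=2\tau$, and
$$
2\mu\tau\,t=(\dot\mu\tau+\dot q)a+(\xi\cdot a)\Big(\dot\mu(\zeta-\varkappa\eta)-\frac{\varkappa\dot q}{2\tau}\,\eta\Big).
$$
Choose a null vector $\xi^*$ with $\xi\cdot\xi^*=1$, and a vector $\xi^\circ$ orthogonal to both $\xi$ and $\xi^*$ with $(\xi^\circ)^2=1$. Fix $s>0$ with $s\ne\varkappa(1+s)$, and take
$$
\zeta=s\big(\xi+\epsilon\xi^\circ-\tfrac12\epsilon^2\xi^*\big),\qquad a=\xi^\circ-\epsilon\xi^* .
$$
Then $\zeta^2=a\cdot\zeta=0$, $\tau=-s\epsilon^2/2$ and $\xi\cdot a=-\epsilon$. As $\epsilon\to0$, the vector $\epsilon^3b(\eta)t$ tends to a nonzero multiple of $\dot q\,b(\xi)\xi$. Hence $\dot q=0$. After that, $\epsilon\,b(\eta)t$ tends to a nonzero multiple of $\dot\mu\,b(\xi)\xi$. Hence $\dot\mu=0$.

In both situations we are left with $\ell=\dot\lambda\,\eta\zeta^T$. Since $p(\eta)\eta=(\lambda+2\mu)\eta^2\eta$, the congruence and Lemma \ref{L:cancel} give
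$$
\dot\lambda\,b(\eta)\eta\,\zeta^T=(\lambda+2\mu)\eta^2E+Qp(\zeta)
$$
for some polynomial matrix $Q$. Multiplying on the right by $p^\sharp(\zeta)$, we get
$$
(1-\varkappa)\dot\lambda\,\zeta^2\,b(\eta)\eta\,\zeta^T=(\lambda+2\mu)\eta^2Ep^\sharp(\zeta)+\mu(\zeta^2)^2Q .
$$
The polynomials $\zeta^2$ and $\eta^2$ are coprime, so $\zeta^2$ divides $Ep^\sharp$. Dividing by $\zeta^2$, we find that $\dot\lambda\,b(\eta)\eta\,\zeta^T=0$ whenever $\zeta^2=\eta^2=0$. We take $\zeta=\zeta_0$ if $\xi^2\ne0$, and $\zeta=\xi$ if $\xi^2=0$. This gives $\dot\lambda=0$. $\square$

\section{Proofs of the lemmas}\label{S:lemmas}

\subsection{Proof of Lemma \ref{L:runge}}

Fix $x\in\overline{\Omega''}$. Let $\psi$ be a distribution supported at $x$ that annihilates all the $u_j$. By density, it annihilates all solutions in $C^\infty(\overline\Omega)$. The operator $P$ is formally self-adjoint. Let $v$ solve $Pv=\psi$ with zero Dirichlet data. Green's formula shows that the conormal derivative of $v$ vanishes on $\partial\Omega$ as well.

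By unique continuation (see \cite{DR} for the Lam\'e system), $v=0$ on the connected set $\Omega\setminus\{x\}$. So $v$ is supported at $x$, and $\psi(u)=v(Pu)=0$ for every formal solution $u$. Hence the $k$-jets of finitely many $u_j$ span those of the formal solutions at $x$. They continue to do so near $x$, and compactness completes the proof. $\square$

\subsection{Proof of Lemma \ref{L:obs}}

By (V), we can choose $\omega$ outside the projection of $\Sigma$ to $\C^{n-1}$. Put $D=(\omega,d/dx_n)$. The solutions $v(x_n)$ of $p(D)v=0$ form a space of dimension $R$ that is invariant under differentiation. The matrix $\sfb(\omega)$ maps the Cauchy data of $v$ at $0$ to the derivatives of $b(D)v$ at $0$ of orders less than $2R$. If these vanish, then $b(D)v=0$ identically, by the Cayley--Hamilton theorem.

The solutions of $p(D)v=b(D)v=0$ also form a finite dimensional invariant space. If it were nonzero, it would contain a function $ae^{\tau x_n}$ with $a\ne0$. Then $(\omega,\tau)\in\Sigma$, contrary to the choice of $\omega$. $\square$

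\subsection{Proof of Lemma \ref{L:negl}}

The difficulty is that we have no bound on $V$. We remove $V$ exactly, at one point at a time.

Fix a row of (\ref{E:tang}) that was not selected. Let $\cB'$ and $\cE'$ consist of the $R$ selected rows followed by this one. In this proof, $z_l$ denotes the corresponding row of (\ref{E:z}). The order of $\cB'$ is at most $m+2R$. Choose $k_0$ so large that
$$
(R+1)\binom{k_0+n-1}{n-1}>R\binom{k_0+m+2R+n-1}{n-1},
$$
and set $k=k_0+m+2R+|w_0|+d$.

Fix $x\in\cU$. The left side of the last inequality is the dimension of the space of rows $\Gamma(\partial')$ of $R+1$ constant coefficient operators in $x'$ of order at most $k_0$. The right side bounds the number of coefficients of the composition $\Gamma\cB'$. So there is a row $\Gamma$, whose largest coefficient has modulus $1$, such that all coefficients of $\Gamma\cB'$ vanish at $x$. We need no regularity of $\Gamma$ as a function of $x$.

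Applying $\Gamma$ to (\ref{E:tang}) gives $|\Gamma\cE'U_j(x)|\le C\delta$ for all $j$. The operator $\Gamma\cE'$ has order at most $k-d$. By $k$-completeness, the tangential $(k-d)$-jets of the $U_j$ span all such jets, uniformly in $x$. Therefore all coefficients of $\Gamma\cE'$ at $x$ are $O(\delta)$.

Let $\Gamma^h(\omega)$ be the polynomial row $\Gamma(\omega/h)D_h'$, divided by the largest modulus of its coefficients. This divisor is at least $1$. At the point $x$, and for $\omega\in Z$, we then have
\begin{equation}\label{E:rel}
\Gamma^h(\omega+h\partial')\,\cB'^h=0,\qquad\Gamma^h(\omega+h\partial')\,\cE'^h=O(h^{-k}\delta).
\end{equation}
Let $\psi(\omega)$ be the last entry of $\Gamma^h(\omega)$. Applying the first relation to constants gives $\Gamma^h(\omega)\sfb'(x,\omega)=O(h)$. Since $\sfb_0$ is uniformly invertible, it follows that $|\Gamma^h|\le C(|\psi|+h)$ on $Z$. The row $\Gamma^h$ is normalized and has bounded degree. So there are constants $h_0,c_0>0$ such that
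\begin{equation}\label{E:psi}
\sup_Z|\psi|\ge c_0\quad\text{for }h\le h_0.
\end{equation}

We now argue by induction on $l\ge w_0$. Truncating $T$ after the term $h^lT_l$, we obtain from (\ref{E:z})
$$
\cB'^h\sum_{i\le l}h^iT_i+\cE'^h=\begin{pmatrix}0\\ \sum_{i\le l}h^iz_i\end{pmatrix}+O(h^{l+1}A_J)\quad\text{in }C^{k_0}(\overline\cU),
$$
for some $J$. Apply $\Gamma^h(\omega+h\partial')$ at $x$, use (\ref{E:rel}), and divide by $h^l$. The result is
$$
|\psi(\omega)z_l(x,\omega)|\le C\Big(h^{-k-l}\delta+\sum_{i<l}h^{i-l}\norm{z_i(\cdot,\omega)}_{C^{k_0}}+hA_J\Big).
$$
The inequality $\sup_Z|\pi_1|\,\sup_Z|\pi_2|\le C\sup_Z|\pi_1\pi_2|$ holds for polynomials of bounded degree, by compactness. Apply it to $\psi$ and to the entries of $z_l(x,\cdot)$ multiplied by a power of $\det\sfb_0$. Using (\ref{E:psi}) and the induction hypothesis, we get
$$
\sup_{\cU\times Z}|z_l|\le C\big(h^{-L}\delta^\kappa A_J^{1-\kappa}+hA_J\big),\qquad0<h\le h_0,
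$$
for some $L\ge1$, $\kappa$ and $J$. The choice $h=h_0(\delta/A_J)^{\kappa/(L+1)}$ shows that $z_l$ is negligible.

Finally, $\norm{z_l}_{C^i}\le C\norm{z_l}_{C^0}^{1/2}\norm{z_l}_{C^{2i}}^{1/2}$, and $\norm{z_l}_{C^{2i}}\le CA_J$ for a larger $J$. So the derivatives of $z_l$ are negligible too, which completes the induction. $\square$

\subsection{Proof of Lemma \ref{L:finite}}

Carry out the construction (\ref{E:z}) for the frozen problem, with $\rho=\dot c\,e^{\xi\cdot x}$. Each entry of each $z_l(\cdot,\omega)$ takes the form $e^{\xi\cdot x}\sum_i\pi_i(\xi)\dot c_i$, where $\pi_i$ is a homogeneous polynomial of degree $l-w_i$. We claim that, for $\xi\ne0$, the rows $(\pi_1(\xi),\dots,\pi_M(\xi))$ obtained in this way have no common kernel.

Suppose that $\dot c$ is in the common kernel. On constant multiples of $e^{\xi\cdot x}$, the frozen operator $\cB^h$ acts as the matrix $\sfb(\omega+h\xi')$. So the series $T$ converges for small $h$, and $\cB^hT+\cE^h=0$. Fix such an $h$, let $\zeta'\in Z/h$, and put $D=(\zeta',d/dx_n)$. For the functions $e^{\zeta'\cdot x'}u(x_n)$ and $e^{\xi\cdot x+\zeta'\cdot x'}v(x_n)$, the frozen system (\ref{E:three}) becomes
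$$
p(D)u=0,\qquad p(\xi+D)v+\ell(\xi,D)u=0,\qquad g=b(\xi+D)v+e(\xi,D)u.
$$
The identity $\cB^hT+\cE^h=0$ means that for every solution $u$ of the first equation there is a solution $v$ of the second for which $g$ vanishes to order $2R$ at $0$. The pairs $(u,v)$ that solve the two equations form a space of dimension $2R$, invariant under differentiation. By the Cayley--Hamilton theorem, $g$ vanishes identically. Applying $\det p(\xi+D)$ to $g$, we find that $S(\xi,D)u=0$.

Write $S=Qp+S_0$, where $S_0$ has degree less than $d$ in $\zeta_n$. Then $S_0(D)u=0$, and the Cauchy data of $u$ are arbitrary. So $S_0$ vanishes for all $\zeta'\in Z/h$, and hence identically. Thus $S\equiv0$, and $\dot c=0$ by (N). This proves the claim.

The $M\times M$ minors formed from our rows therefore have no common zero except possibly $\xi=0$. By Hilbert's Nullstellensatz, the ideal they generate contains all monomials of high degree. Let $\mathbf e_i$ be the coordinate rows. By Cramer's rule, there is $K_0\ge\max w_i$ such that every row $\xi^\beta\mathbf e_i$ with $|\beta|+w_i=K_0+1$ is a finite polynomial combination of our rows. Taking homogeneous parts, we may assume that a row coming from $z_l$ has a homogeneous multiplier of degree $K_0+1-l$.

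Apply the corresponding constant coefficient operators to the actual $z_l$. The result is $\partial^\beta\rho_i$, plus an expression of weight $K_0$, plus a combination of derivatives of weight $K_0+1$. By the last paragraph of Step 1, the coefficients of this combination are as small as we wish. We can therefore solve for all the derivatives of weight $K_0+1$, with coefficients bounded in $C^\infty$. This proves the lemma for $K=K_0$. Differentiation gives it for all larger $K$. $\square$

\subsection{Proof of Lemma \ref{L:cancel}}

It suffices to show that $\pi$ is coprime to $\det p$. Indeed, $\pi E=Qp$ implies $\pi E\adj p=Q\det p$, and then $\pi$ divides $Q$.

A linear form has a real zero other than the origin when $n\ge3$, so it cannot divide $\det p$. Suppose that $\det p(\zeta)$ and $\det p(\xi+\zeta)$ have a common nonconstant factor $f$. Both $f(\zeta)$ and $f(\zeta-\xi)$ divide a homogeneous polynomial, so both are homogeneous, and hence they are equal. Thus $f$ is invariant under translations by $\C\xi$.

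By ellipticity, $f$ has no nonzero real zero. In particular, $\operatorname{Re}\xi$ and $\operatorname{Im}\xi$ are linearly independent. Take a real vector $a$ outside their span, and $\tau\in\C$ with $f(a+\tau\operatorname{Re}\xi)=0$. Modulo $\C\xi$, this zero equals $a+\operatorname{Re}\tau\operatorname{Re}\xi+\operatorname{Im}\tau\operatorname{Im}\xi$, which is real and nonzero. This is a contradiction. $\square$

\section{Final remarks}\label{S:remarks}

\begin{enumerate}
\item Locality cannot be dropped when the sensor is unknown. The map that sends a solution for one medium to the solution for another medium with the same boundary values is linear. An unknown non-local sensor could absorb it.

\item The sensor has to work throughout the unknown region. If it gives no reading in some ball, then the data depend on the medium in that ball only through the Dirichlet-to-Neumann map of the ball. The instability of \cite{Man} then remains.

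\item The term at $x_0$ in (\ref{E:main}) is needed. Rigid motions and constant factors are invisible in blind reconstruction, and there are less obvious examples. If $u$ is harmonic in $x_1>0$, then its Darboux transform $(\partial_1-x_1^{-1})u$ solves the Schr\"odinger equation with the potential $2x_1^{-2}$. So an unknown first order sensor can imitate a different medium. Theorem \ref{T:ex} shows that finitely many numbers resolve all ambiguities of this kind.

\item The price of the generality is that the number $N$ of measurements and the constants are not explicit, and they depend on the true medium. For a known functional, the ellipticity analysis of \cite{KS1,BalRed} remains the way to find a small set of measurements. We have also not proved that (\ref{E:main}) holds with $\theta=1$.

\item Some modalities are not covered. One example is a sensor whose top order part vanishes at some points, as happens when a single component of the magnetic field is measured. The Maxwell and Stokes systems would need a version of Theorem \ref{T:sys} with constraints on the Cauchy data, or with different weights for the components of $u$.
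\end{enumerate}

\begin{thebibliography}{99}
\bibitem{AC} G.~S. Alberti and Y. Capdeboscq, \emph{Lectures on Elliptic Methods for Hybrid Inverse Problems}, Soc. Math. France, 2018.
\bibitem{Ale} G. Alessandrini, Stable determination of conductivity by boundary measurements, \emph{Appl. Anal.} 27 (1988), 153--172.
\bibitem{BalSurvey} G. Bal, Hybrid inverse problems and internal functionals, arXiv:1110.4733.
\bibitem{BalRed} G. Bal, Hybrid inverse problems and redundant systems of partial differential equations, arXiv:1210.0265.
\bibitem{BBIM} G. Bal, C. Bellis, S. Imperiale and F. Monard, Reconstruction of constitutive parameters in isotropic linear elasticity from noisy full-field measurements, \emph{Inverse Problems} 30 (2014), 125004.
\bibitem{BBMT} G. Bal, E. Bonnetier, F. Monard and F. Triki, Inverse diffusion from knowledge of power densities, arXiv:1110.4577.
\bibitem{BR} G. Bal and K. Ren, Multi-source quantitative photoacoustic tomography in a diffusive regime, \emph{Inverse Problems} 27 (2011), 075003.
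\bibitem{BU1} G. Bal and G. Uhlmann, Reconstruction of coefficients in scalar second-order elliptic equations from knowledge of their solutions, arXiv:1111.5051.
\bibitem{BU2} G. Bal and G. Uhlmann, Reconstructions for some coupled-physics inverse problems, arXiv:1203.1210.
\bibitem{Buk} A.~L. Bukhgeim, Recovering a potential from Cauchy data in the two-dimensional case, \emph{J. Inverse Ill-Posed Probl.} 16 (2008), 19--33.
\bibitem{DR} B. Dehman and L. Robbiano, La propri\'et\'e du prolongement unique pour un syst\`eme elliptique. Le syst\`eme de Lam\'e, \emph{J. Math. Pures Appl.} 72 (1993), 475--492.
\bibitem{GT} C. Guillarmou and L. Tzou, The Calder\'on inverse problem in two dimensions, in \emph{Inside Out II}, MSRI Publ. 60, 2012.
\bibitem{KS1} P. Kuchment and D. Steinhauer, Stabilizing inverse problems by internal data, arXiv:1110.1819.
\bibitem{KS2} P. Kuchment and D. Steinhauer, Stabilizing inverse problems by internal data. II. Non-local internal data and generic linearized uniqueness, arXiv:1407.0763.
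\bibitem{Lai} R.-Y. Lai, Reconstruct Lam\'e parameters of linear isotropic elasticity system, arXiv:1301.4531.
\bibitem{Man} N. Mandache, Exponential instability in an inverse problem for the Schr\"odinger equation, \emph{Inverse Problems} 17 (2001), 1435--1444.
\bibitem{MB} F. Monard and G. Bal, Inverse diffusion problems with redundant internal information, arXiv:1106.4277.
\bibitem{MS} C. Montalto and P. Stefanov, Stability of coupled-physics inverse problems with internal measurements, arXiv:1306.1978.
\bibitem{Sp} D.~C. Spencer, Overdetermined systems of linear partial differential equations, \emph{Bull. Amer. Math. Soc.} 75 (1969), 179--239.
\bibitem{StU} P. Stefanov and G. Uhlmann, Linearizing non-linear inverse problems and an application to inverse backscattering, \emph{J. Funct. Anal.} 256 (2009), 2842--2866.
\bibitem{SyU} J. Sylvester and G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, \emph{Ann. of Math.} 125 (1987), 153--169.
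\end{thebibliography}

\end{document}
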